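\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Flag}{\mathbf{Flag}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\rH}{\mathrm{H}}
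\newcommand{\rR}{\mathrm{R}}
\newcommand{\Hs}{\mathrm{H}^\bullet_{\mathrm{sing}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gone}{\mathfrak{g}_{\bar 1}}
\newcommand{\pone}{\mathfrak{p}_{\bar 1}}
\newcommand{\bos}{\mathrm{bos}}
\newcommand{\ep}{\epsilon}
\newcommand{\lw}{{\textstyle\bigwedge}}

\begin{document}
\title[Flag Superschemes and Deformed Koszul Complexes]{Cohomology Rings of Arbitrary Flag Superschemes and Deformed Koszul Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology ring of the structure sheaf of an arbitrary partial flag supervariety of $\GL(m|n)$.
We show that it is the singular cohomology of an ordinary flag variety tensored with the cohomology of a deformed Koszul complex of a compositional variety, whose rank conditions we determine.
We reduce the ring to that of a single two-step flag supervariety and compute its invariant subring in all cases.
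Finally, we classify the flags for which the deformation can be ignored, so that Pal's formula in terms of Tor-groups holds.
The classification shows that the formula must be corrected for one of Pal's families, and we give the correction.
\end{abstract}
\maketitle

\section{Introduction}

The structure sheaf of an ordinary flag variety has no higher cohomology.
That of a flag supervariety usually does, and the trivial weight lies outside the typical range covered by Penkov's Borel--Weil--Bott theorem \cite{Pen}.
Sam and Snowden \cite{SS} approached the problem through commutative algebra.
They expressed the cohomology of a supergrassmannian through the singular cohomology of a Grassmannian and the syzygies of a determinantal variety.
Sam \cite{Sam} treated flags with monotone superdimensions; see also \cite{GGNW}.
Pal \cite{Pal} introduced compositional varieties, stated a formula of the same shape for four more families, and conjectured that a compositional variety is attached to every flag.
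In this paper we impose no hypothesis on the flag.

Let $V=V_0|V_1$ be a complex vector superspace of dimension $m|n$, let $G=\GL(V)$, and let
\[
X=\Flag(p_1|q_1,\dots,p_t|q_t;\,V).
\]
Put $k=t+1$, $p_0|q_0=0|0$ and $p_k|q_k=m|n$, and set
\[
\delta_i=p_i-q_i,\qquad d_i=\min(p_i-p_{i-1},\,q_i-q_{i-1}),\qquad r_i=d_1+\dots+d_i,
\]
with $\delta=\delta_k$ and $r=r_k$.
Let $A$ be the coordinate ring of the ordinary affine space $\gone=\Hom(V_0,V_1)\times\Hom(V_1,V_0)$ of odd operators $y=(f,g)$.
Let $Y\subseteq\gone$ be the variety of operators that preserve some flag in $X$, and let $\sO_Y$ be its coordinate ring.
The formula in the main theorem of \cite{Pal} is
\begin{equation}\label{eq:pal}
\rH^\bullet(X,\sO_X)\cong\Hs(\Flag(r_1,\dots,r_t;\,r))\otimes T^\bullet(Y),
\qquad T^i(Y)=\bigoplus_j\Tor^A_j(\sO_Y,\CC)_{i+j}.
\end{equation}

In general the second factor has to be deformed.
Let $\theta$ be a matrix of the same shape as $y$ whose entries are anticommuting variables.
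Grade $\sO_Y\otimes\lw(\theta)$ by the degree in $y$, and let $E^\bullet(Y)$ be its cohomology with respect to the odd derivation
\begin{equation}\label{eq:D}
D\theta=y+\theta^2y,\qquad Dy=[\theta y,y].
\end{equation}
Without the cubic terms, this is the Koszul complex that computes $T^\bullet(Y)$.

We need a few more invariants of $X$.
Put $\delta_+=\max_{0\le i\le k}\delta_i$ and $\delta_-=\min_{0\le i\le k}\delta_i$, and set
\[
N_0=m-\delta_+,\quad N_1=n+\delta_-,\quad N=\min(N_0,N_1),\quad L=\GL_{d_1}\times\dots\times\GL_{d_k}.
\]
We embed $L$ block diagonally in $\GL_s$ for every $s\ge r$.
The path $\delta_0\to\delta_1\to\dots\to\delta_k$ breaks into maximal ascents and descents, which we call \emph{runs}.
Let $e_1,\dots,e_\ell>0$ be their lengths, that is, the amounts by which they rise or fall.

\begin{mainthm}
Let $X$ be any partial flag supervariety of $G$.
\begin{enumerate}
\item The variety $Y$ is compositional, with the parameters \eqref{eq:Delta}, and has rational singularities. There is a $G$-equivariant isomorphism of graded algebras
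\[
\rH^\bullet(X,\sO_X)\cong\Hs(\Flag(r_1,\dots,r_t;\,r))\otimes E^\bullet(Y).
\]
\item Changing the parity of $V$ if necessary, assume that $\delta_u=\delta_+$ and $\delta_v=\delta_-$ for some $u\le v$. Put $\rho=n-\delta_++\delta_-$ and $\overline X=\Flag(\delta_+|0,\,N_1|n;\,V)$. There is a $G$-equivariant isomorphism of graded algebras
\[
\rH^\bullet(X,\sO_X)\cong\Hs(\GL_\rho/L)\otimes\rH^\bullet(\overline X,\sO_{\overline X}).
\]
\item The invariant subalgebra is $\rH^\bullet(X,\sO_X)^G\cong\Hs(\GL_N/L)$.
\item Suppose that repeatedly replacing three consecutive entries $e,1,e'$ by the single entry $e+e'-1$ turns $(e_1,\dots,e_\ell)$ into a sequence that has at most two entries or has the form $(1,b,1)$. Then \eqref{eq:pal} holds as an isomorphism of graded algebras. In every other case the left side of \eqref{eq:pal} has strictly smaller dimension than the right side.
\end{enumerate}
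\end{mainthm}

Here $G$ acts trivially on singular cohomology.
Part (b) gives the following closed forms, in which the Tor-groups are those of Lascoux's resolution \cite{Las}.
\begin{equation}\label{eq:table}
\begin{array}{ll}
\text{Condition on all }\delta_i&\rH^\bullet(X,\sO_X)\\ \midrule
\min(0,\delta)\le\delta_i\le\max(0,\delta)\quad&\Hs(\GL_{\min(m,n)}/L)\\
\min(0,\delta)\le\delta_i&\Hs(\GL_{N_0}/L)\otimes T^\bullet(\{\rank f\le N_0\})\\
\delta_i\le\max(0,\delta)&\Hs(\GL_{N_1}/L)\otimes T^\bullet(\{\rank g\le N_1\})\\ \bottomrule
\end{array}
\end{equation}

This table contains all five families in the main theorem of \cite{Pal}, and it agrees with that theorem on the first four.
The fifth family is given by $\delta\ge\dots\ge\delta_3\ge\delta_1\ge\delta_2\ge0$.
Its cohomology is $\Hs(\GL_n/L)$, and by (d) the formula \eqref{eq:pal} holds for it only when $\delta_1-\delta_2\le1$.
The parity argument for degeneration in \cite[\S7.1]{Pal} excludes only the differentials of odd order.

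The failure can be seen directly for $X=\Flag(2|0,2|2;\,\CC^{4|2})$.
Here $Y=\{fg=0\}$ is a complete intersection, so \eqref{eq:pal} predicts $\rH^1(X,\sO_X)=V_1\otimes V_1^*$.
But a $G$-module on which $\GL(V_0)$ acts trivially is killed by $\gone$, and hence is trivial.
The actual cohomology ring is $\Hs(\GL_2)$, of dimension $4$ rather than $16$.

\subsection{General approach}
We start, as do \cite{SS,Pal}, from the bundle $Z$ of pairs consisting of a flag and an operator preserving it.
We find its image $Y$ by linear algebra, and we compute $\rR\Gamma(Z,\sO_Z)$ by restricting to nilpotent operators.
We then resolve $\sO_X$ by a relative de Rham complex with purely odd fibers.
This produces the differential \eqref{eq:D} and keeps track of products.

The coefficients of the characteristic polynomial of $fg$ are exact for $D$.
When one of them vanishes on $Y$, its primitive becomes a cohomology class of odd degree.
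Each time we straighten a fold in the path $\delta_0\to\dots\to\delta_k$, the cohomology changes only by an exterior algebra on such classes.
This gives (b), and (c) follows with Bott's theorem.
For the negative half of (d) we exhibit one equation of $Y$ whose class in $T^\bullet(Y)$ does not survive.

\subsection{Some questions and relation to other work}
\begin{enumerate}
\item The conjecture in \cite[\S6.1]{Pal} has two parts: that $Y$ is compositional, and that its parameters are linear in the $p_i,q_i$ once the relative order of the $\delta_i$ is fixed. Theorem~\ref{t:rank} proves the first part, and Remark~\ref{r:linear} disproves the second.
\item The use of factorization rings is due to Sam and Snowden, who also reported nondegenerate examples for orthosymplectic groups and announced further calculations for partial flags \cite[\S1.4]{SS}. The varieties $Y$ are analogues of the rank varieties of Eisenbud and Saltman \cite{ES}. The spaces $Z$ are Lusztig's convolution diagrams for a cyclic quiver, and cohomology vanishing on them is studied in \cite{FI,OS}. Our de Rham complex is the standard resolution of relative Lie superalgebra cohomology, as used in \cite{BKN}, and the odd classes are Chern--Simons transgressions.
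\item Outside the cases in \eqref{eq:table}, we describe $\rH^\bullet(\overline X,\sO_{\overline X})$ by the complex \eqref{eq:D} and find its invariants, but we do not give a closed formula for the rest of it. Is there one in the style of Lascoux's?
\end{enumerate}

\subsection{Outline}
In \S\ref{s:prelim} we fix notation and state the results that we quote.
In \S\ref{s:comp} we determine $Y$, and in \S\ref{s:gse} we compute the cohomology of $Z$.
In \S\ref{s:koszul} we construct the deformed Koszul complex.
The Main Theorem is proved in \S\ref{s:cohom}.

\section{Preliminaries}\label{s:prelim}

We work over $\CC$, and singular cohomology has complex coefficients.
Products follow the sign rule for total parity, which is cohomological degree plus internal parity.

\subsection{Flag supervarieties and profiles}\label{ss:flags}
Write $X=G/P$ and $K=G_\bos=\GL(V_0)\times\GL(V_1)$.
The \emph{blocks} of $X$ are the successive quotients of a flag, of dimensions $p_i-p_{i-1}\,|\,q_i-q_{i-1}$; we allow zero blocks.
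The $i$th block is \emph{pure} if $d_i=0$.
The \emph{profile} of $X$ is its sequence of runs together with their directions.
The total ascent of the profile is $m-r$, and its total descent is $n-r$.
If we cut the profile into monotone pieces, take a pure block for each piece, and distribute $r$ copies of $1|1$ among the blocks, we obtain another flag supervariety with the same $V$ and the same profile.

We use the two symmetries of \cite[\S3.2]{Pal}.
Parity change reverses the direction of every run, and duality reverses the order of the runs.
Each exchanges $N_0$ and $N_1$.
Both come from isomorphisms of triples $(G,K,P)$, so they respect all the constructions below.

Let $Z=K\times^{P_\bos}\pone$, and let $\pi\colon Z\to Y$ be the projection.
Suppose that $X$ arises from $X'$ by subdividing blocks.
Locally over $X'_\bos$, the map $Z\to Z'$ is the product of an identity map with the maps $Z_W\to\gl(W)_{\bar1}$ attached to the subdivided blocks $W$.
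So the derived direct image of $\sO_Z$ on $Z'$ can be computed \emph{block by block}.

The sheaf $\gr\sO_X$ is the exterior algebra of the bundle on $X_\bos$ with fiber $(\gone/\pone)^*$.
By \cite[Proposition~2.2, Remark~2.3]{SS}, if $\rR\Gamma(Z,\sO_Z)=\sO_Y$, then there is an algebra isomorphism
\begin{equation}\label{eq:gm}
\rH^\bullet(X_\bos,\gr\sO_X)\cong T^\bullet(Y).
\end{equation}

\subsection{Factorization rings}
Define $\chi_i\in A$, of degree $2i$, by
\[
\chi(u)=\det(1+ufg)=\det(1+ugf)=\sum_i\chi_iu^i.
\]
Let $\Lambda_d$ be the polynomial ring on symbols $\chi_1,\dots,\chi_d$, and put $\Lambda_\bd=\Lambda_{d_1}\otimes\dots\otimes\Lambda_{d_k}$.
Multiplication of polynomials gives a map $\Lambda_r\to\Lambda_\bd$.
It makes $\Lambda_\bd$ a free module of rank $r!/\prod d_i!$, and
\[
H_\bd:=\CC\otimes_{\Lambda_r}\Lambda_\bd=\Hs(\Flag(r_1,\dots,r_t;\,r)).
\]
By Cartan's theorem \cite{GHV}, the algebra $\Hs(\GL_s/L)$ is the Koszul homology of the sequence $\chi_1,\dots,\chi_r,0,\dots,0$ of length $s$ in $\Lambda_\bd$. Thus
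\begin{equation}\label{eq:stiefel}
\Hs(\GL_s/L)\cong H_\bd\otimes\lw(\tau_{r+1},\dots,\tau_s),\qquad\deg\tau_i=2i-1.
\end{equation}

On $Z$, the polynomial $\chi$ is the product of the corresponding polynomials of the blocks, which have degrees at most $d_i$.
Hence $\chi_i$ vanishes on $Y$ for $i>r$.
We also obtain a surjection $Z\to\Spec\Lambda_\bd$ and a homomorphism
\begin{equation}\label{eq:fact}
\sO_Y\otimes_{\Lambda_r}\Lambda_\bd\to\Gamma(Z,\sO_Z).
\end{equation}
Its source is the factorization ring of \cite{SS,Sam,Pal}.
For two blocks, \eqref{eq:fact} is an isomorphism and $\sO_Z$ has no higher cohomology \cite[\S1.2, \S5]{SS}.

\subsection{Rational singularities}
We use three known facts.
\begin{enumerate}[label=(R\arabic*)]
\item The nilpotent representations of a cyclic quiver with a given dimension vector form finitely many orbits, whose closures have rational singularities. Indeed, the closures are open subsets of affine Schubert varieties (\cite[\S11]{Lus}, \cite[\S2]{Mag}), to which \cite[Theorem~8.2.2]{Kum} applies.
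\item Let $\pi\colon Z\to Y$ be a projective surjection of quasi-projective varieties with rational singularities. If the general fiber is smooth, irreducible and unirational, then $\rR\pi_*\sO_Z=\sO_Y$. This is \cite[Theorem~7.1]{Kol}, applied to smooth projective models.
\item If $\pi\colon Z\to Y$ is a proper map of varieties, $Z$ is smooth, and $\sO_Y\to\rR\pi_*\sO_Z$ has a left inverse, then $Y$ has rational singularities \cite[Theorem~1]{Kov}.
\end{enumerate}

\section{Compositional varieties}\label{s:comp}

For $y\in\gone$, a parity $\ep$, and a graded $y$-stable subspace $U$, put
\[
\kappa^\ep_j(U)=\dim\ker(y^j|_{U_\ep}),\qquad\kappa^\ep_j=\kappa^\ep_j(V).
\]
The maps $y^j|_{V_\ep}$ are the alternating compositions of $f$ and $g$.
A \emph{compositional variety} \cite[\S4.1]{Pal} is a subset of $\gone$ defined by lower bounds on the $\kappa^\ep_j$.
Put $\Delta^\ep_0=0$ and
\begin{equation}\label{eq:Delta}
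\Delta^\ep_j=\max_{k\ge i_1\ge\dots\ge i_j\ge0}(-1)^\ep\,(\delta_{i_1}-\delta_{i_2}+\dots\pm\delta_{i_j}).
\end{equation}
Recall that $y$ is the direct sum of an invertible and a nilpotent operator.
The latter is a direct sum of \emph{strings} $v_0\mapsto v_1\mapsto\dots\mapsto v_j\mapsto0$ of homogeneous basis vectors.

\begin{thm}\label{t:rank}
For every flag supervariety, $Y=\{y\mid\kappa^\ep_j\ge\Delta^\ep_j\text{ for all }j,\ep\}$.
\end{thm}

\begin{proof}
The rank of $y^j$ on $U_\ep$ is at most the rank of $y^{j-1}$ on $U_{\ep+1}$. Therefore
\begin{equation}\label{eq:kappa}
\kappa^\ep_j(U)\ge(-1)^\ep(\dim U_0-\dim U_1)+\kappa^{\ep+1}_{j-1}(U).
\end{equation}
Applying this to the members $i_1,i_2,\dots$ of a stable flag shows that the inequalities hold on $Y$.
Taking $y=0$ gives $\Delta^\ep_j\le\dim V_\ep$.

Conversely, let $y$ satisfy the inequalities.
Splitting off blocks $1|1$ only repeats entries of $(\delta_i)$, so we may assume that every block is pure or $1|1$.
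Let $\Delta'\le\Delta$ be the numbers \eqref{eq:Delta} for the flag without its last block.
By induction on $k$, it suffices to find a stable subspace $U$ of dimension $p_{k-1}|q_{k-1}$ with $\kappa(U)\ge\Delta'$.

\textbf{Case 1: the last block is pure.}
By symmetry it is $e|0$.
The subspaces $M_j=\ker(y^j|_{V_0})+yV_1$ form an increasing chain, and
\[
\dim M_j=\kappa^0_j+n-\kappa^1_{j+1}.
\]
In particular $\dim M_0\le n+\delta_{k-1}=m-e$.
Choose $U_0\supseteq M_0$ of dimension $m-e$ and comparable with every $M_j$, and put $U_1=V_1$.
Then $U$ is stable and $\kappa^1_j(U)=\kappa^1_j$.
If $M_j\subseteq U_0$, then $\kappa^0_j(U)=\kappa^0_j$.
Otherwise $U_0+\ker(y^j|_{V_0})=M_j$, and so
\[
\kappa^0_j(U)=m-e+\kappa^0_j-\dim M_j=\delta_{k-1}+\kappa^1_{j+1}\ge\delta_{k-1}+\Delta^1_{j+1}\ge\Delta'^{\,0}_j.
\]
The last inequality follows by taking $i_1=k-1$ in \eqref{eq:Delta}.

\textbf{Case 2: the last block is $1|1$.}
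Now $\Delta=\Delta'$, so $\Delta^\ep_j<\dim V_\ep$.
If $y$ is not nilpotent, its invertible part has a stable subspace of codimension $1|1$, and we add the nilpotent part to obtain $U$.
If $y=0$, any $U$ works.

In the remaining case the longest strings have the form $v_0\mapsto\dots\mapsto v_j$ with $j\ge1$.
Form $U$ by deleting $v_0$ and $v_1$ from one of them, and let $\ep$ be the parity of $v_1$.
For $i>j$ the operator $y^i$ is zero, so the required inequalities hold.
For $i\le j$ the only number that changes is $\kappa^\ep_j$, which drops by one.
We must therefore choose the string so that $\kappa^\ep_j>\Delta^\ep_j$.

If all the longest strings give the same $\ep$, then $\kappa^\ep_j=\dim V_\ep>\Delta^\ep_j$.
Otherwise both parities are available.
Take maximizing index sequences for $\Delta^0_j$ and $\Delta^1_j$, and let $\ep$ label one whose last index is smallest.
Moving that index to the end of the other sequence preserves the sign of its term. Hence
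\[
\Delta^0_j+\Delta^1_j\le\Delta^\ep_{j-1}+\Delta^{\ep+1}_{j+1}<\kappa^\ep_{j-1}+\kappa^{\ep+1}_{j+1}\le\kappa^0_j+\kappa^1_j.
\]
The middle inequality is strict because $y^{j+1}=0$.
The last one holds because $y$ embeds $\ker y^{j+1}/\ker y^j$ in $\ker y^j/\ker y^{j-1}$.
So one of the two parities works.
\end{proof}

\begin{cor}\label{c:profile}
The variety $Y$ depends only on $V$ and the profile of $X$.
\end{cor}

\begin{proof}
Suppose that $\delta_i$ lies weakly between $\delta_{i-1}$ and $\delta_{i+1}$.
The occurrences of $i$ in an index sequence contribute $0$ or $\pm\delta_i$ to \eqref{eq:Delta}.
We can replace all of them by $i-1$, or all of them by $i+1$, without decreasing the sum.
Thus forgetting the $i$th step does not change $\Delta$.
\end{proof}

\begin{cor}\label{c:nilcone}
The sequence $\chi_1,\dots,\chi_{\min(m,n)}$ is regular in $A$.
If $m\ne n$, it generates the ideal of the variety $Y$ of a flag supervariety with pure blocks.
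\end{cor}

\begin{proof}
Assume $m\ge n$, and let $\mathscr N$ be the zero scheme of the sequence.
Its points are the nilpotent operators.
The operators for which $f$ and $g$ are diagonal with equal entries form an $n$-dimensional subspace that meets $\mathscr N$ only at $0$.
So $\mathscr N$ is a complete intersection.

If $m>n$, take the block $\delta|0$ followed by $n$ pairs of blocks $0|1$, $1|0$.
Every element of $Y$ is then nilpotent.
For this flag $0\le\delta_i\le\delta$, and $\delta_i-\delta_{i'}\le1$ whenever $i\le i'$.
Hence $\Delta^1_j\le\min(\lfloor j/2\rfloor,n)$ and $\Delta^0_j\le\delta+\Delta^1_{j-1}$.
A nilpotent operator has $\kappa^1_j\ge\min(\lfloor j/2\rfloor,n)$, so it lies in $Y$ by \eqref{eq:kappa} and Theorem~\ref{t:rank}.
Thus $\mathscr N$ is supported on the irreducible variety $Y$.
The differentials $d\chi_i$ are independent where $f$ is surjective and $fg$ is regular nilpotent, so $\mathscr N$ is reduced.
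\end{proof}

\begin{rem}\label{r:linear}
No choice of parameters for $Y$ is linear on each type.
Take five pure blocks of alternating parity, the first even, with sizes
\[
(5,1,10,3,5),\qquad(5,3,10,1,5),\qquad\text{or their sum }(10,4,20,4,10).
\]
All three flags satisfy $0<\delta_2<\delta_1<\delta_4<\delta_3<\delta$.
In the first two cases $n=4$ and $\Delta^1_2=3$, and $Y$ contains all pairs $(f,0)$ and $(0,g)$.
Consider an operator whose only nonzero arrows form two strings of the shape $V_1\to V_0\to V_1$.
It has $\dim\ker fg=2$, so it is not in $Y$, and every composition other than $f$, $g$ and $fg$ vanishes on it.
Any parameters defining $Y$ must therefore require $\dim\ker fg\ge3$.
Linearity would force $\dim\ker fg\ge6$ in the third case.
But there $Y$ contains an operator with four strings passing through all five blocks, for which $\dim\ker fg=4$.
\end{rem}

\section{Grothendieck--Springer ensembles}\label{s:gse}

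\begin{thm}\label{t:gse}
For every flag supervariety, \eqref{eq:fact} gives an isomorphism
\[
\rR\Gamma(Z,\sO_Z)=\sO_Y\otimes_{\Lambda_r}\Lambda_\bd.
\]
Moreover, $\sO_Y$ is free over $\Lambda_r$, and $Y$ has rational singularities.
\end{thm}

\begin{proof}
The last assertion follows from the first by (R3), since $\Lambda_r$ is a summand of $\Lambda_\bd$.
We prove the others in three steps.

\textbf{Step 1: all blocks are pure.}
The irreducible variety $Y$ consists of nilpotent operators.
By (R1) it is the closure of an orbit $O=Ky_0$ and has rational singularities.
The orbit map $K\to O$ has Zariski local sections, because $K$ is open in the vector bundle over $O$ whose fiber at $y$ is the space of homomorphisms $(V,y_0)\to(V,y)$.
Hence the smooth rational variety $Z$ has a nonempty open subset of the form $O'\times\pi^{-1}(y_0)$, with $O'$ open in $O$.
So $\pi^{-1}(y_0)$ is smooth, irreducible and unirational, and (R2) applies.

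\textbf{Step 2: no block has superdimension zero.}
Subdivide every block into pure blocks as in Corollary~\ref{c:nilcone}, obtaining $Z^\flat\to Z$ and $Y^\flat\subseteq Y$.
Apply Step~1 block by block.
It shows that the derived direct image of $\sO_{Z^\flat}$ is resolved by the Koszul complex on $Z$ of the $r$ generators of $\Lambda_\bd$.
Step~1 for $Z^\flat$ now gives
\begin{equation}\label{eq:central}
\rR\Gamma(Z,\sO_Z)\otimes^{\mathrm L}_{\Lambda_\bd}\CC=\sO_{Y^\flat}.
\end{equation}
The modules $\rH^i(Z,\sO_Z)$ are nonnegatively graded.
If the highest nonzero one had $i>0$, then \eqref{eq:central} would contradict Nakayama's lemma.
So only $R=\Gamma(Z,\sO_Z)$ is nonzero.
By \eqref{eq:central} again, $R$ is free over $\Lambda_\bd$ and is generated over it by the image of $A$.
In particular \eqref{eq:fact} is surjective.

The invertible part of a general $y\in Y$ is a sum of $r$ simple pieces of dimension $1|1$, on which $y^2$ has distinct eigenvalues.
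A stable flag is compatible with this decomposition, and it has exactly $d_i$ of the pieces in its $i$th block.
We may redistribute the pieces while keeping the flag on the nilpotent part.
So the general fiber of $\Spec R\to Y$ has at least $r!/\prod d_i!$ points.
The source of \eqref{eq:fact} is free of this rank over the domain $\sO_Y$, so \eqref{eq:fact} is also injective.
Finally, $\sO_Y$ is a graded $\Lambda_r$-summand of $R$, and hence is free.

\textbf{Step 3: the general case.}
We use induction on the number of blocks.
For one block, the only point is freeness, which is Corollary~\ref{c:nilcone}.
Otherwise, by Step~2, we may assume that some block has superdimension zero.
Merge it with a neighbor to obtain $X'$, which has the same $Y$ and $r$.
The two-block case from \cite{SS}, applied to the merged block, shows that the derived direct image of $\sO_Z$ is $\sO_{Z'}\otimes_{\Lambda_{\bd'}}\Lambda_\bd$.
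Since $\Lambda_\bd$ is free over $\Lambda_{\bd'}$, the result for $X$ follows from the result for $X'$.
\end{proof}

\section{Deformed Koszul complexes}\label{s:koszul}

\subsection{The complex and its odd classes}
Let $\sigma$ act as $1$ on $V_0$ and as $-1$ on $V_1$.
Every point of $G$ factors uniquely as $(1+\sigma\theta)h$, where $h$ is a point of $K$ and $\theta$ is block off-diagonal with odd entries.
Thus $G/K$ is a purely odd affine space with coordinates $\theta$.

Let $D$ be its de Rham differential, viewed as an odd derivation.
The left-invariant Maurer--Cartan form of $G$ is $\gamma^{-1}\sigma D\gamma$, where $\gamma$ is the tautological matrix.
Let $y$ be its off-diagonal part, which has commuting entries.
On the section $\gamma=1+\sigma\theta$ we have $y=(1+\theta^2)^{-1}D\theta$, which is the first equation of \eqref{eq:D}.
The second follows from $D^2\theta=0$, because $D(\theta^2)=(1+\theta^2)(y\theta-\theta y)$.
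So the de Rham complex of $G/K$ is the $G$-algebra
\[
\Ind_K^GA=A\otimes\lw(\theta)
\]
with the differential \eqref{eq:D}. We record the consequence
\begin{equation}\label{eq:mc}
D(\theta y)=y^2+(\theta y)^2.
\end{equation}

The same formulas describe the de Rham complex of $P/P_\bos$, with $y$ and $\theta$ restricted to $\pone$.
On $\CC[\pone]$, the derivation $D$ is infinitesimal conjugation by $\theta y$.
So if $B$ is a quotient of $\CC[\pone]$ by a homogeneous $P_\bos$-stable ideal, then
\[
\Omega_P(B)=\Ind_{P_\bos}^PB=B\otimes\lw(\theta)
\]
is a differential graded $P$-algebra.
In this notation $E^\bullet(Y)=\rH^\bullet(\Omega_G(\sO_Y))$.

Write $D=\partial+\nabla$, where $\partial$ is the Koszul differential, given by $\partial\theta=y$ and $\partial y=0$.
The operator $\partial$ preserves the total degree in $y$ and $\theta$, and $\nabla$ raises it by two.
Filtering by this degree gives a convergent spectral sequence that starts from Koszul homology.
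We will use three consequences.
\begin{itemize}
\item A bigraded map of these complexes that is an isomorphism on Koszul homology is a quasi-isomorphism.
\item The complex $\Omega_P(\CC[\pone])$ is a resolution of $\CC$.
\item If $\nabla$ acts nontrivially on $T^\bullet(Y)$, then $\dim E^\bullet(Y)<\dim T^\bullet(Y)$.
\end{itemize}

Since $D\chi_i=0$, there is an odd element $\tau_i\in\Omega_P(\CC[\pone])$ of degree $2i-1$ with $D\tau_i=\chi_i$.
It is unique up to a coboundary.
Whenever $\chi_i=0$ in $B$, it defines a class $\tau_i\in\rH^{2i-1}(\Omega_P(B))$.
This class is $P$-invariant: for $x\in\mathfrak p$ the form $x\tau_i$ is closed, hence exact, and $P$ is connected.

\begin{lem}\label{l:tau}
If $\chi_i$ is a nonzerodivisor on $B$, then multiplication gives an isomorphism of graded $P$-algebras
\[
\lw(\tau_i)\otimes\rH^\bullet(\Omega_P(B))\cong\rH^\bullet(\Omega_P(B/\chi_iB)).
\]
There is a corresponding isomorphism of algebras for $\partial$ in place of $D$.
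\end{lem}

\begin{proof}
Multiplication by $\chi_i$ is injective on $\Omega_P(B)$ and zero on its cohomology.
The long exact sequence therefore breaks into short exact sequences.
For a cocycle $z$ of $\Omega_P(B)$, the connecting map sends $\tau_iz$ to $z$.
Finally, $\tau_i^2=0$ because $\tau_i$ is odd.
The same argument applies to $\partial$, using a $\partial$-primitive of $\chi_i$.
\end{proof}

\subsection{Induction}
For $B$ as above, put $Z_B=K\times^{P_\bos}\Spec B\subseteq Z$.
Recall that $\rR^i\Ind_P^G$ of a $P$-module is the $i$th cohomology of the associated bundle on $X$; see \cite[\S2]{Bru} for induction of supergroup representations.

\begin{lem}\label{l:ind}
Suppose that $\sO_{Z_B}$ has no higher cohomology, and put $R=\Gamma(Z_B,\sO_{Z_B})$.
Then the terms of $\Omega_P(B)$ are acyclic for $\Ind_P^G$, and $\Ind_P^G\Omega_P(B)=\Ind_K^GR$.
The map $\Omega_G(A)\to\Ind_K^GR$ induced by $A\to R$ commutes with the differentials.
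\end{lem}

\begin{proof}
The functors $\Ind_{P_\bos}^P$ and $\Ind_K^G$ are exact, by the factorization $(1+\sigma\theta)h$.
Transitivity of induction gives
\[
\rR^i\Ind_P^G(\Ind_{P_\bos}^PB)=\rR^i\Ind_{P_\bos}^GB=\Ind_K^G\rH^i(Z_B,\sO_{Z_B}).
\]
The map in the statement is adjoint to the restriction of forms $\Omega_G(A)\to\Omega_P(B)$.
\end{proof}

\begin{cor}\label{c:ind}
Let $B\to B'$ be a map of quotients of $\CC[\pone]$ such that $\Omega_P(B)\to\Omega_P(B')$ is a quasi-isomorphism.
Suppose that $\rR\Gamma(Z_B,\sO)=R$ and $\rR\Gamma(Z_{B'},\sO)=R'$ are quotient rings of $A$.
Then $\Omega_G(R)\to\Omega_G(R')$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
By Lemma~\ref{l:ind}, this map is obtained by applying $\Ind_P^G$ to a quasi-isomorphism between bounded below complexes of acyclic modules.
\end{proof}

\subsection{A variety of complexes}
Let $0<c\le b$ and $\dim V=(b+c)|b$.
The blocks $(b+c)|c$, $0|(b-c)$ give the variety $Y'=\{\rank f\le c\}$.
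The blocks $b|0$, $0|b$, $c|0$ give the variety $Y=\{\rank f\le c,\ fg=0\}$.

\begin{prop}\label{p:key}
The map $\Omega_G(\sO_{Y'}/(\chi_1,\dots,\chi_c))\to\Omega_G(\sO_Y)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $P$ be the stabilizer of $V_0|S$, where $\dim S=c$.
Then $\pone=\Hom(V_0,S)\times\Hom(V_1,V_0)$.
We apply Corollary~\ref{c:ind} to
\[
B=\CC[\pone]/(\chi_1,\dots,\chi_c)\ \longrightarrow\ B'=\CC[\pone]/(fg).
\]
The $\chi_i$ form a regular sequence on $\CC[\pone]$ by Corollary~\ref{c:nilcone}, and on $\sO_{Y'}$ by Theorem~\ref{t:gse}.
That theorem therefore gives $\rR\Gamma(Z_B,\sO)=\sO_{Y'}/(\chi_1,\dots,\chi_c)$.

At every point of $\Spec B'$, some $b$-dimensional subspace of $V_0$ lies between $gV_1$ and $\ker f$.
So $\Spec B'$ is irreducible of dimension at most $bc+b^2+c^2=\dim\pone-bc$, and the $bc$ entries of $fg$ form a regular sequence.
The scheme is smooth where $g$ is injective, and hence it is reduced.
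It is a variety of complexes, so it has rational singularities by \cite{Kem}, or by (R1) for three vertices.
The map $Z_{B'}\to Y$ is birational, since $S=fV_0$ generically.
Theorem~\ref{t:gse} and (R2) give $\rR\Gamma(Z_{B'},\sO)=\sO_Y$.

It remains to compare $\Omega_P(B)$ and $\Omega_P(B')$.
By Lemma~\ref{l:tau}, the first has cohomology $\lw(\tau_1,\dots,\tau_c)$.
For the second, let $\omega=\theta y|_{V_1}$, which takes values in the Lie algebra $\mathfrak a=\Hom(V_1,S)\subseteq\gl(V_1)$.
By \eqref{eq:mc},
\[
\partial\omega=fg,\qquad D\omega=fg+\omega^2.
\]
As $B'$ is a complete intersection, its Koszul homology is the exterior algebra on the entries of $\omega$.
So $\omega$ defines a quasi-isomorphism from the Chevalley--Eilenberg complex of $\mathfrak a$ to $\Omega_P(B')$.

Write $\mathfrak a=\gl(S)\ltimes\Hom(V_1/S,S)$.
The identity of $\gl(S)$ acts with weight one on the second factor, so $\rH^\bullet(\mathfrak a)=\rH^\bullet(\gl(S))$.
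Up to sign, $\omega|_S$ is a $\gl(S)$-connection with curvature $fg|_S$.
We may therefore choose the primitives $\tau_i$ in the image of the Weil algebra of $\gl(S)$.
Modulo $fg$ they become the transgressions of the basic invariants $\chi_1,\dots,\chi_c$ of $\gl(S)$.
These freely generate the exterior algebra $\rH^\bullet(\gl(S))$ \cite[Chapter~VI]{GHV}.
Thus $\Omega_P(B)\to\Omega_P(B')$ is a quasi-isomorphism.
\end{proof}

\section{Cohomology of flag supervarieties}\label{s:cohom}

\subsection{Factorization of the cohomology ring}

\begin{thm}\label{t:factor}
For every flag supervariety, $\rH^\bullet(X,\sO_X)\cong H_\bd\otimes E^\bullet(Y)$ as graded $G$-algebras.
\end{thm}

\begin{proof}
The bundles associated with $\Omega_P(\CC[\pone])$ form a multiplicative resolution of $\sO_X$.
By Theorem~\ref{t:gse} and Lemma~\ref{l:ind}, they are acyclic, and their global sections form the algebra
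\[
\Ind_K^G(\sO_Y\otimes_{\Lambda_r}\Lambda_\bd)=\Omega_G(\sO_Y)\otimes_{\Lambda_r}\Lambda_\bd.
\]
The differential extends that of $\Omega_G(\sO_Y)$.
The $G$-invariants of this algebra are the $K$-invariants of $\sO_Y\otimes_{\Lambda_r}\Lambda_\bd$.
They lie in even degrees because $\sigma\in K$ negates $y$.
Hence the differential vanishes on $\Lambda_\bd$.
Since $\Lambda_\bd$ is free over $\Lambda_r$, the cohomology is $E^\bullet(Y)\otimes_{\Lambda_r}\Lambda_\bd$.
Each $\chi_i=D\tau_i$ is zero in $E^\bullet(Y)$, so this is $E^\bullet(Y)\otimes H_\bd$.
\end{proof}

\begin{prop}\label{p:move}
Suppose that a segment of the profile of $X$ goes up by $b$, down by $b$, and up by $c$, where $0<c\le b$.
Replace it by a segment that goes up by $b$ and down by $b-c$, and let $Y'\subseteq\gone$ be the variety of the new profile.
Then $Y\subseteq Y'$, and restriction and multiplication give an isomorphism of graded $G$-algebras
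\[
\lw(\tau_{r+1},\dots,\tau_{r+c})\otimes E^\bullet(Y')\cong E^\bullet(Y).
\]
If $b=c=1$, then also $\lw(\tau_{r+1})\otimes T^\bullet(Y')\cong T^\bullet(Y)$ as graded algebras.
The same holds for the moves obtained from this one by parity change and duality.
\end{prop}

\begin{proof}
Choose a flag supervariety $G/P$ in which the segment is a single block $W$ of dimension $(b+c)|b$, one further block is $r|r$, and the other blocks are pure.
Subdividing $W$ in the two ways of Proposition~\ref{p:key} gives the old and the new profile.
By Corollary~\ref{c:profile}, we may use these subdivisions to compute $Y$ and $Y'$.
Let $Y_W\subseteq Y'_W\subseteq\gl(W)_{\bar1}$ be the two varieties of Proposition~\ref{p:key}.
Let $B\to B'$ be the base change of $\sO_{Y'_W}/(\chi_1,\dots,\chi_c)\to\sO_{Y_W}$ along the projection $\pone\to\gl(W)_{\bar1}$.

The projection $\mathfrak p\to\gl(W)$ is a homomorphism of associative algebras, so pullback along it commutes with $D$.
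It only adjoins polynomial variables and their Koszul partners, so it preserves Koszul homology.
Proposition~\ref{p:key} thus shows that $\Omega_P(B)\to\Omega_P(B')$ is a quasi-isomorphism.

Now apply Theorem~\ref{t:gse}, first to the block $W$ and then to $V$.
It gives $\rR\Gamma(Z_{B'},\sO)=\sO_Y$.
It also shows that the subscheme defined by $Y'_W$ has derived global sections $\sO_{Y'}\otimes_{\Lambda_{r+c}}(\Lambda_r\otimes\Lambda_c)$.
The generators of $\Lambda_c$ form a regular sequence both on the structure sheaf of that subscheme and on this ring. Hence
\[
\rR\Gamma(Z_B,\sO)=\sO_{Y'}\otimes_{\Lambda_{r+c}}\Lambda_r=\sO_{Y'}/(\chi_{r+1},\dots,\chi_{r+c}).
\]
Corollary~\ref{c:ind} and Lemma~\ref{l:tau} give the first assertion.
If $b=c=1$, then $B=B'$.
In that case $\sO_Y=\sO_{Y'}/(\chi_{r+1})$, and Lemma~\ref{l:tau} applies to $\partial$ as well.
\end{proof}

For the next two results, assume that $\delta_u=\delta_+$ and $\delta_v=\delta_-$ with $u\le v$.
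Put $a=\delta_+$ and $c=\delta-\delta_-$.
The blocks of $\overline X$ are $a|0$, $\rho|n$, $c|0$, and its profile is that of the path $0\to\delta_+\to\delta_-\to\delta$.
Let $\overline Y$ be its variety.
Theorem~\ref{t:factor} gives $\rH^\bullet(\overline X,\sO_{\overline X})=E^\bullet(\overline Y)$.

\begin{thm}\label{t:reduce}
We have $E^\bullet(Y)\cong\lw(\tau_{r+1},\dots,\tau_\rho)\otimes E^\bullet(\overline Y)$ as graded $G$-algebras.
\end{thm}

\begin{proof}
It suffices to reach the profile of $\overline X$ by the moves of Proposition~\ref{p:move}.
Each move shortens the path, so the procedures below terminate.

Suppose that the part of the path from $\delta_u$ to $\delta_v$ has more than one run.
Its second run is no longer than its first, and its next-to-last run is no longer than its last.
So it has a shortest run that is neither first nor last, and a move with $b=c$ removes that run.
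Repeating this, we make this part a single descent of length $\delta_+-\delta_-$.

Suppose that at least two runs follow this descent, the first two having lengths $b'$ and $c'$.
Then $c'\le b'\le\delta_+-\delta_-$.
So we may replace the segment ``down $b'$, up $b'$, down $c'$'' by ``down $b'$, up $b'-c'$''.
Repeating this leaves at most one run after the descent.
The dual moves leave at most one run before it.
\end{proof}

\subsection{Invariants}

\begin{prop}\label{p:inv}
We have $E^\bullet(\overline Y)^G=E^\bullet(\overline Y)^K=\lw(\tau_{\rho+1},\dots,\tau_N)$.
\end{prop}

\begin{proof}
Put $w=\min(a,c)$, so that $N=\rho+w$.
The classes $\tau_{\rho+1},\dots,\tau_N$ are $G$-invariant.
We first show that their $2^w$ squarefree products are independent, assuming as we may that $w>0$.
Take a graded summand $V'\subseteq V$ with blocks $w|0$, $\rho|(\rho+w)$, $w|0$.
Extension by zero embeds its variety $Y_w$ in $\overline Y$.
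Restricting $y$ and $\theta$ to $V'$ commutes with $D$ and preserves the classes $\tau_i$.
By Proposition~\ref{p:move}, we have $E^\bullet(Y_w)=\lw(\tau_{\rho+1},\dots,\tau_{\rho+w})$, which proves the independence.

It now suffices to show that $\dim\rH^\bullet(\overline X_\bos,\gr\sO_{\overline X})^K\le2^w$.
On $\overline X_\bos=\Flag(a,a+\rho;\,V_0)$, let $\mathscr R$ be the tautological subbundle of rank $a$ and $\mathscr Q$ the tautological quotient of rank $c$. Then
\[
\gr\sO_{\overline X}=\lw(\mathscr R\otimes V_1^*)\otimes\lw(\mathscr Q^*\otimes V_1).
\]
By the Cauchy formula, its $\GL(V_1)$-invariant part is a sum of bundles $\mathbf S_\lambda\mathscr R\otimes\mathbf S_\lambda\mathscr Q^*$, for distinct partitions $\lambda$ with at most $w$ rows.
By Bott's theorem \cite[\S4.1]{Wey}, such a bundle contributes at most one invariant.
It does so exactly when the numbers
\[
a+1-i+\lambda_i\ \ (1\le i\le a),\qquad a+1,\dots,a+\rho,\qquad a+\rho+i-\lambda_i\ \ (1\le i\le c)
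\]
form a permutation of $1,\dots,m$.
For $i>w$ we have $\lambda_i=0$, and for $i\le w$ the two numbers indexed by $i$ add up to $2a+\rho+1$.
So the numbers $a+1-i+\lambda_i$ with $i\le w$ select one element from each of the $w$ pairs $\{a+1-h,\,a+\rho+h\}$, $1\le h\le w$.
The selection determines $\lambda$, so there are at most $2^w$ contributions.
\end{proof}

\subsection{Degeneration}
Call a profile \emph{elementary} if it satisfies the condition in part (d) of the Main Theorem.

\begin{prop}\label{p:degen}
If the profile is elementary, then $E^\bullet(Y)\cong T^\bullet(Y)$ as graded algebras.
\end{prop}

\begin{proof}
Replacing $e,1,e'$ by $e+e'-1$ is the move of Proposition~\ref{p:move} with $b=c=1$.
It changes $E^\bullet$ and $T^\bullet$ by the same factor.
So we may assume that there are at most two runs or that the runs are $(1,b,1)$.
We may also assume that the first run ascends.
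If $\ell\le1$, then $Y=\gone$ and both algebras are $\CC$.
In the other cases we choose $X$ with at most one block that is not pure.
By Theorems~\ref{t:gse} and~\ref{t:factor} and by \eqref{eq:gm}, we must then compare the cohomology rings of $\sO_X$ and $\gr\sO_X$.

If $\ell=2$, take $X=\Gr(e_1|0;\,V)$.
The center of $\GL(V_1)$ fixes $X_\bos$ and acts on the graded pieces of $\sO_X$ with distinct weights.
Hence $\sO_X\cong\gr\sO_X$ as sheaves of algebras.

For the runs $(1,b,1)$, take $X=\Flag(1|0,\,(m-1)|n;\,V)$.
This is the incidence divisor in $\Pi=\PP^{m-1|n}\times\PP^{m-1|n}$.
The equation of the divisor and its initial form exhibit $\sO_X$ and $\gr\sO_X$ as cokernels of injections $\sO_\Pi(-1,-1)\to\sO_\Pi$.
On $\PP^{m-1}\times\PP^{m-1}$, the sheaf $\sO_\Pi$ is a sum of line bundles $\sO(-i,-j)$ with $i,j\ge0$, and $\sO$ occurs once.
So $\sO_\Pi(-1,-1)$ has cohomology only in degree $2m-2$.

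It follows that both cokernels have the cohomology of $\sO_\Pi$ in degrees below $2m-3=\dim X_\bos$.
They have none above that degree, and their Euler characteristics agree in each parity.
Their cohomology groups are therefore isomorphic.
These groups are $\CC$ in degree $0$ and otherwise lie in degrees at least $m-1$.
So in both rings all products of classes of positive degree vanish.
\end{proof}

\begin{lem}\label{l:runs}
If the profile is not elementary, then $\ell\ge3$ and
\[
\min(N_0,N_1)\ge r+\lfloor\ell/2\rfloor,\qquad\max(N_0,N_1)\ge r+\lceil\ell/2\rceil.
\]
\end{lem}

\begin{proof}
Clearly $\ell\ge3$. Assume that the first run ascends.
For $0\le i\le\ell$, put
\[
S_i=(e_{i-1}+e_{i-3}+\cdots)+(e_{i+2}+e_{i+4}+\cdots),
\]
using only indices between $1$ and $\ell$.
The total ascent is $m-r$ and the total descent is $n-r$, so
\[
N_0=r+\min_{i\text{ odd}}S_i,\qquad N_1=r+\min_{i\text{ even}}S_i.
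\]
We suppose that one of the inequalities fails and show that the profile is elementary.

Let $\ell$ be even.
Then $S_i$ has $\ell/2$ terms for even $i$ and $\ell/2-1$ terms for odd $i$.
So all the terms of $S_i$ equal $1$ for some odd $i$.
The first $i$ runs then contract to one run, and so do the remaining runs.

Let $\ell$ be odd.
Then every $S_i$ has $(\ell-1)/2$ terms.
So all the terms of $S_i$ and $S_{i'}$ equal $1$ for some odd $i$ and some even $i'$.
If $i'<i$, then $e_2=e_4=\dots=e_{\ell-1}=1$, and the profile contracts to one run.
If $i<i'$, then $e_1=e_3=\dots=e_\ell=1$, and it contracts to $(1,b,1)$.
\end{proof}

\begin{prop}\label{p:nondegen}
If the profile is not elementary, then $\dim E^\bullet(Y)<\dim T^\bullet(Y)$.
\end{prop}

\begin{proof}
Put $j=\ell-1+2r\ge2$.
After a parity change, the last run descends.
For odd $\ell$, duality preserves this property and exchanges $N_0$ and $N_1$.
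By Lemma~\ref{l:runs}, we may thus assume that
\begin{equation}\label{eq:N}
N_0\ge\lceil j/2\rceil,\qquad N_1\ge\lfloor j/2\rfloor+1.
\end{equation}
Let $I\subseteq A$ be the ideal of $Y$. We show that $\nabla$ acts nontrivially on $T^\bullet(Y)$.

\textbf{Step 1: an equation of $Y$.}
Using the $\ell-1$ turning points of the path in \eqref{eq:Delta} shows that $\Delta^0_{\ell-1}$ is at least the total ascent $m-r$.
The invertible part of a general $y\in Y$ has dimension $r|r$.
So $y^{\ell-1}$ kills the even vectors of its nilpotent part.
Let $\mathrm{pr}_0$ be the projection onto $V_0$.
By the Cayley--Hamilton theorem on the invertible part, the entries of
\[
\phi=\sum_{i=0}^r(-1)^i\chi_i\,y^{j-2i}\,\mathrm{pr}_0
\]
lie in $I$.
Write $\phi=\partial\psi$ with $\psi$ linear in $\theta$.
The entries of $\psi$ are Koszul cycles over $\sO_Y$, and $\partial\nabla\psi=-\nabla\phi=-[\theta y,\phi]$.
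If $\nabla$ vanished on $T^\bullet(Y)$, each entry of $\nabla\psi$ would be a Koszul boundary modulo $I$.
Applying $\partial$, we would find that
\begin{equation}\label{eq:obstr}
\text{every entry of }[\theta y,\phi]\text{ lies in }\partial(I\otimes\lw^2(\theta)).
\end{equation}

\textbf{Step 2: a coordinate subspace.}
We have $N_1\le m$, and $N_0<n$ because the last run descends.
By \eqref{eq:N}, a homogeneous basis of $V$ contains distinct vectors $v_{-1},v_0,\dots,v_j$, where $v_s$ has the parity of $s$.
Let $U\subseteq\gone$ be the coordinate subspace whose matrix entries are
\[
z_s\colon v_{s-1}\to v_s\quad(0\le s\le j),\qquad x\colon v_0\to v_{-1}.
\]
Put $z=z_1\cdots z_j$.
We claim that every $y\in U$ with $xz_0=z=0$ lies in $Y$.

We check the conditions of Theorem~\ref{t:rank}.
Counting the sources of arrows gives $\rank f\le\lceil j/2\rceil\le N_0$ and $\rank g\le\lfloor j/2\rfloor+1\le N_1$.
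For the higher powers we compare $y$ with the single string $y_0\colon v_{-1}\mapsto\dots\mapsto v_{j-1}\mapsto0$, extended by zero.
To see that $y_0\in Y$, take one block for each run, all pure except the last.
Place the first $2r+1$ vectors of the string in the last block, and place the others successively in the earlier blocks, one in each.

Let $i\ge2$.
If $z_0=0$, then $y^i$ does not depend on $x$, so we may assume that $x=0$.
The rank of $y^i|_{V_\ep}$ is then the number of paths $v_s\to\dots\to v_{s+i}$ with $s\equiv\ep\pmod2$ and with no vanishing arrow.
The only such path that is unavailable to $y_0$ is the one with $s=j-i$.
But the paths with $s\equiv j-i\pmod 2$ together cover the arrows $z_1,\dots,z_j$, so one of them contains a vanishing arrow.
Hence $\rank(y^i|_{V_\ep})\le\rank(y_0^i|_{V_\ep})$, which proves the claim.
The ideal $(xz_0,z)\subseteq\CC[U]$ is radical, so it contains the restriction of $I$.

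\textbf{Step 3: the obstruction.}
Restrict both $y$ and $\theta$ to $U$, and reduce modulo $xz_0$.
These operations commute with $\partial$.
Let $\zeta$ be the odd variable with $\partial\zeta=z_0$.
Now $\chi_i=0$ for $i>0$, and the only nonzero entry of $\phi$ is the entry $z$ from $v_0$ to $v_j$.
The corresponding entry of $[\theta y,\phi]$ is
\[
z\bigl((\theta y)_{jj}-(\theta y)_{00}\bigr)=-z\,x\zeta.
\]
By Step~2, the image of $I$ in $\CC[U]/(xz_0)$ consists of multiples of the nonzerodivisor $z$.
So \eqref{eq:obstr} would make $x\zeta$ a boundary in the Koszul complex of $\CC[U]/(xz_0)$.
This is impossible, because $x\zeta$ spans the first Koszul homology of that hypersurface ring.
\end{proof}

\subsection{Proof of the main theorem}
Part (a) combines Theorems~\ref{t:rank}, \ref{t:gse} and~\ref{t:factor}.
Under the normalization in (b), Theorems~\ref{t:factor} and~\ref{t:reduce} give
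\[
\rH^\bullet(X,\sO_X)\cong H_\bd\otimes\lw(\tau_{r+1},\dots,\tau_\rho)\otimes\rH^\bullet(\overline X,\sO_{\overline X}),
\]
where $G$ acts trivially on the first two factors.
By \eqref{eq:stiefel}, this is (b).
Taking invariants and using Proposition~\ref{p:inv} gives $H_\bd\otimes\lw(\tau_{r+1},\dots,\tau_N)$.
This is (c), since $N$ and $L$ are unaffected by parity change.
Part (d) follows from Theorem~\ref{t:factor} and Propositions~\ref{p:degen} and~\ref{p:nondegen}.

It remains to derive the table \eqref{eq:table}.
If $\delta_-=\delta$, we may take $v=k$, and then $\rho=N_0$ and $\overline Y=\{\rank f\le N_0\}$.
If $\delta_+=0$, we may take $u=0$, and then $\rho=N_1$ and $\overline Y=\{\rank g\le N_1\}$.
In both cases $\overline X$ has at most two runs, so $E^\bullet(\overline Y)\cong T^\bullet(\overline Y)$ by Proposition~\ref{p:degen}.
Parity change gives the cases $\delta_+=\delta$ and $\delta_-=0$.
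This proves the last two rows.
The first row is the case of the second in which $N_0=\min(m,n)$. \qed

\end{document}
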